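\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\res}{\mathbin{\vrule height 1.5ex depth 0pt width 0.12ex\vrule height 0.12ex depth 0pt width 1.2ex}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the sharp dimension bound for the singular set of a uniform measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uniform measures are the local models for measures with positive and finite density, and they can have singularities. Nimer proved that the singular set of an $n$-uniform measure in $\RR^d$ has Hausdorff dimension at most $n-3$, which is optimal.

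We give a short proof that starts from the definition and uses only textbook measure theory. It needs no regularity theorem, no gap between flat and non-flat measures, and no induction on the dimension. It covers the singular set by countably many Lipschitz images of subsets of $\RR^{n-3}$.
\end{abstract}

\section{Introduction}

This paper is about the size of the singular set of a uniform measure. A Radon measure $\mu$ in $\RR^d$ is \emph{$n$-uniform} if there is $c>0$ such that
\[
\mu(B(x,r))=cr^n\qquad\text{for all }x\in\supp\mu,\ r>0.
\]
Such measures appear when a measure with positive and finite $n$-density is blown up at a typical point, and they are central to Preiss' proof \cite{P} that this density condition implies rectifiability.

The obvious examples are the \emph{flat} measures $c\HH^n\res L$, where $L$ is an $n$-plane. There are no others when $n\le2$ \cite{P}. Kowalski and Preiss \cite{KoP} showed that in codimension one the non-flat examples are, up to isometries and constants, the measures $\HH^n\res(K\times\RR^{n-3})$, where
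\[
K=\{x\in\RR^4:\ x_4^2=x_1^2+x_2^2+x_3^2\}.
\]
More examples in higher codimension were found in \cite{N2}. In every codimension the support is a real analytic variety, by a theorem of Kirchheim and Preiss \cite{KiP}.

A point of $\supp\mu$ is \emph{flat} if the tangent measures there are the positive multiples of one flat measure. The remaining points of $\supp\mu$ form the \emph{singular set} $\mathcal S_\mu$. We give a new proof of the following dimension bound, due to Nimer \cite{N1}.

\begin{theorem}\label{main}
If $\mu$ is $n$-uniform in $\RR^d$ and $3\le n\le d$, then
\[
\dim_{\HH}(\mathcal S_\mu)\le n-3.
\]
More precisely, $\mathcal S_\mu$ is covered by countably many Lipschitz images of subsets of $\RR^{n-3}$.
\end{theorem}

The bound is attained whenever $d>n$: the singular set of $\HH^n\res(K\times\RR^{n-3})$ is $\{0\}\times\RR^{n-3}$.

The proof in \cite{N1}, extended to asymptotically doubling measures in \cite{N3}, rests on three substantial results. These are Preiss' uniqueness theorem for tangent measures, his theorem that a uniform measure which is nearly flat at infinity is flat, and the regularity theorem of Preiss, Tolsa and Toro \cite{PTT}. From them Nimer deduces that $3$-uniform cones are regular away from the vertex and that singular points persist under blow-up, and then applies Federer's dimension reduction. Pigati \cite{Pi} has recently simplified the proof that flatness at infinity implies flatness. Our argument uses none of these results. In return, it does not give the finer conclusions of \cite{N1}, such as the discreteness of $\mathcal S_\mu$ when $n=3$.

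The proof has three steps. Call a set $C$ a \emph{symmetric cone} if $tC=C$ for every real $t\ne0$. In Section 3 we treat measures supported on such cones.

\begin{theorem}\label{introcone}
An $n$-uniform measure whose support is a symmetric cone, invariant under translation by an $(n-2)$-dimensional subspace, is flat.
\end{theorem}

In Section 4 we first show that the cones above are the only supports that occur after blowing up.

\begin{theorem}\label{introtangent}
At each point of the support of an $n$-uniform measure, all tangent measures have the same support, and it is a symmetric cone.
\end{theorem}

The last step uses only the symmetry under $z\mapsto-z$. At small scales the support is almost symmetric about each of its points, and two point reflections compose to a translation. So two nearby points with good symmetry must differ by a vector close to a direction of invariance of the tangent cone. At a singular point these directions span at most $n-3$ dimensions, and the covering follows.

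Several ideas come from earlier work. Gaussian integrals were introduced into the subject in \cite{P}, and the description of the support as an analytic zero set (Lemma \ref{gauss}) follows \cite{KiP}. Theorem \ref{introcone} adapts Preiss' argument for $2$-uniform cones; see \cite[Chapter 8]{Del}. Theorem \ref{introtangent} is known: uniqueness and dilation invariance are in \cite[3.11]{P}, and the symmetry is stated in \cite{N1}. Preiss obtains uniqueness from asymptotic expansions of all Gaussian moments, which he constructs by finite-dimensional linear algebra. We keep the moments but replace the expansions by one limit in a closed space of polynomials, combined with the classical fact that initial forms vanish on tangent cones \cite{W}. The last step is a variant of the arguments of Del Nin \cite{DN} and De Masi \cite{DeM}, who proved rectifiability theorems for the points where a general function or measure has a unique blow-up. De Masi's theorem could be used for this step, but the symmetry allows a much shorter direct proof.

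\section{Preliminaries}

Throughout, $3\le n\le d$ are integers, balls are open, and $\omega_n$ is the volume of the unit ball of $\RR^n$. Multiplying a measure by a constant does not change its singular set, so we always normalize $c=\omega_n$. We write $\UU$ for the class of normalized $n$-uniform measures in $\RR^d$ whose support contains $0$.

\subsection{Weak convergence and tangent measures}

Weak convergence $\nu_j\rightharpoonup\nu$ is tested on continuous functions with compact support. Locally bounded sequences of Radon measures have weakly convergent subsequences. Under weak convergence, mass is lower semicontinuous on open sets and upper semicontinuous on compact sets \cite[Chapter 1]{M}. The following consequence is standard.

\begin{lemma}\label{compact}
Every sequence in $\UU$ has a weakly convergent subsequence. If $\nu_j\in\UU$ and $\nu_j\rightharpoonup\nu$, then $\nu\in\UU$ and:
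\begin{enumerate}
\item[(a)] $\dist(\cdot,\supp\nu_j)\to\dist(\cdot,\supp\nu)$ locally uniformly;
\item[(b)] $\int p(z)e^{-s|z|^2}d\nu_j\to\int p(z)e^{-s|z|^2}d\nu$ for all polynomials $p$ and all $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\nu_j(B(0,R))=\omega_nR^n$ gives the subsequence. It also makes the tails of the integrals in (b) uniformly small, which proves (b).

Suppose that $y_j\in\supp\nu_j$ and $y_j\to y$, possibly along a subsequence. For $0<2\epsilon<r$, semicontinuity gives
\[
\omega_n(r-2\epsilon)^n\le\nu\big(\overline{B(y,r-\epsilon)}\big)\le\nu(B(y,r))\le\omega_n(r+\epsilon)^n.
\]
So $\nu(B(y,r))=\omega_nr^n$ for all $r$, and $y\in\supp\nu$. Conversely, every $y\in\supp\nu$ is a limit of points $y_j\in\supp\nu_j$, because $\liminf\nu_j(B(y,\epsilon))>0$ for all $\epsilon>0$. These two facts give $\nu\in\UU$ and pointwise convergence in (a). The convergence is locally uniform since distance functions are $1$-Lipschitz.
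\end{proof}

\begin{definition}
Let $\mu$ be a normalized $n$-uniform measure and $x\in\supp\mu$. For $r>0$ define $\mu_{x,r}\in\UU$ by $\mu_{x,r}(A)=r^{-n}\mu(x+rA)$. A \emph{blow-up} of $\mu$ at $x$ is a weak limit of $\mu_{x,r_j}$ with $r_j\to0$. A \emph{tangent measure} is a non-zero weak limit of $c_j\mu_{x,r_j}$ with $c_j>0$ and $r_j\to0$.
\end{definition}

The tangent measures are exactly the positive multiples of blow-ups. Indeed, along a subsequence $\mu_{x,r_j}$ has a non-zero limit by Lemma \ref{compact}, and this forces $c_j$ to converge.

\subsection{Two facts about uniform measures}

\begin{lemma}\label{gauss}
Let $\nu\in\UU$ and $v\in\RR^d$. Then $v\in\supp\nu$ if and only if
\begin{equation}\label{G}
\int e^{-s|z|^2+2s\langle z,v\rangle}\,d\nu(z)=(\pi/s)^{n/2}e^{s|v|^2}\qquad\text{for all }s>0.
\end{equation}
\end{lemma}

\begin{proof}
The identity says that $\int e^{-s|z-v|^2}d\nu(z)=(\pi/s)^{n/2}$. This integral is determined by the masses of the balls centered at $v$. If $v\in\supp\nu$, it therefore equals the Gaussian integral over $\RR^n$. If $v\notin\supp\nu$, it decays exponentially as $s\to\infty$, and \eqref{G} fails.
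\end{proof}

\begin{lemma}\label{plane}
If $\nu\in\UU$ is supported in an $n$-plane $L$, then $\nu=\HH^n\res L$.
\end{lemma}

\begin{proof}
Every ball of radius $r$ has mass at most $\omega_n(2r)^n$, so $\nu$ is absolutely continuous with respect to Lebesgue measure on $L$. By Lebesgue differentiation, its density is the indicator function of $\supp\nu$. Since $\nu(B(0,R))=\omega_nR^n$ for all $R$, the density is $1$ almost everywhere.
\end{proof}

\section{The conical case: flatness of cones with many translations}

We begin with a comparison between a uniform measure and a flat one. Let $P_W$ denote the orthogonal projection onto a linear subspace $W$.

\begin{lemma}\label{subspace}
Let $\nu\in\UU$, and let $W\subset\supp\nu$ be a linear subspace of dimension $k<n$. Then $\supp\nu$ contains a unit vector orthogonal to $W$, and
\begin{equation}\label{trace}
\int|P_Wz|^2e^{-|z|^2}d\nu(z)=\frac kn\int|z|^2e^{-|z|^2}d\nu(z).
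\end{equation}
\end{lemma}

\begin{proof}
Choose an $n$-plane $L\supset W$, and put $\lambda=\HH^n\res L\in\UU$. Consider the images of the finite measures $e^{-|z|^2}\nu$ and $e^{-|z|^2}\lambda$ under
\[
\Phi:\RR^d\to W\times\RR,\qquad\Phi(z)=(P_Wz,|z|^2).
\]
Their Laplace transforms at $(w,b)\in W\times(-\infty,1)$ are the integrals of $e^{\langle z,w\rangle-(1-b)|z|^2}$ against $\nu$ and $\lambda$. These are finite and equal, by \eqref{G} with $s=1-b$ and $v=w/(2s)\in W$. A finite measure is determined by its Laplace transform when the latter is finite near the origin, since analytic continuation then gives its Fourier transform. So the two images coincide.

Identity \eqref{trace} holds for $\lambda$ and involves only the image measure, so it holds for $\nu$. Since $\Phi$ is continuous and proper, the supports of the two images are $\Phi(\supp\nu)$ and $\Phi(L)$. The second set contains $(0,1)$ because $k<n$. Hence so does the first, which gives the unit vector.
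\end{proof}

For a symmetric cone $C\subset\RR^d$, put
\[
V(C)=\{v\in\RR^d:\ C+v=C\}.
\]
This is an additive group, and $C+tv=t(C+v)$ for $t\ne0$, so it is a linear subspace. We can now prove Theorem \ref{introcone}.

\begin{theorem}\label{cone}
Let $\nu\in\UU$, and suppose that $C=\supp\nu$ is a symmetric cone with $\dim V(C)\ge n-2$. Then $C$ is an $n$-plane and $\nu=\HH^n\res C$.
\end{theorem}

\begin{proof}
Take a subspace $V\subset V(C)$ of dimension $n-2$. It lies in $C$ because $0\in C$. Lemma \ref{subspace} gives a unit vector $e\in C$ orthogonal to $V$. As $C$ is a symmetric cone invariant under $V$, it contains the $(n-1)$-dimensional subspace $W=V+\RR e$. Applying the lemma again gives a unit vector $e'\in C$ orthogonal to $W$, and $\RR e'\subset C$.

Let $L=W+\RR e'$. Adding the identities \eqref{trace} for $W$ and for $\RR e'$, we get
\[
\int\big(|z|^2-|P_Lz|^2\big)e^{-|z|^2}d\nu(z)=0.
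\]
Thus $\nu$ is supported in the $n$-plane $L$, and Lemma \ref{plane} applies.
\end{proof}

\section{The general case: tangent cones and a covering of the singular set}

Fix a normalized $n$-uniform measure $\mu$ with support $\Sigma$. For $x\in\Sigma$, let $C_x$ be the set of all limits
\[
v=\lim_{i\to\infty}\frac{y_i-x}{\rho_i},\qquad y_i\in\Sigma,\quad\rho_i\downarrow0.
\]
The next statement contains Theorem \ref{introtangent}.

\begin{theorem}\label{tangent}
For every $x\in\Sigma$, the set $C_x$ is a symmetric cone, and it is the support of every blow-up of $\mu$ at $x$.
\end{theorem}

\begin{proof}
We may assume $x=0$. Let $\nu_j=\mu_{0,r_j}\rightharpoonup\nu$ with $r_j\to0$. Then $\supp\nu\subset C_0$ by Lemma \ref{compact}(a). It suffices to show that
\begin{equation}\label{goal}
tv\in\supp\nu\qquad\text{for all }v\in C_0,\ t\in\RR.
\end{equation}

Fix $s>0$. For $\lambda\in\UU$, write the difference of the two sides of \eqref{G} as an everywhere convergent power series:
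\[
G^\lambda(v)=\int e^{-s|z|^2+2s\langle z,v\rangle}d\lambda(z)-(\pi/s)^{n/2}e^{s|v|^2}=\sum_{k\ge0}h_k^\lambda(v),
\]
where $h_k^\lambda$ is a homogeneous polynomial of degree $k$. Termwise integration is allowed because $\int e^{-s|z|^2+R|z|}d\lambda<\infty$ for all $R$. Up to terms independent of $\lambda$, the coefficients of $h_k^\lambda$ are integrals of polynomials against $e^{-s|z|^2}\lambda$. So $h_k^{\nu_j}\to h_k^\nu$ coefficientwise, by Lemma \ref{compact}(b).

Fix $k\ge0$. Let $Z$ be the set of polynomials $p$ of degree at most $k$ such that
\[
p(y)=O(|y|^{k+1})\qquad\text{as }y\to0\text{ with }y\in\Sigma,
\]
where the implied constant may depend on $p$. This is a linear subspace of a finite-dimensional space, so it is \emph{closed}. Since $\supp\nu_j=\Sigma/r_j$, Lemma \ref{gauss} shows that the function $y\mapsto r_j^kG^{\nu_j}(y/r_j)$ vanishes on $\Sigma$. Its Taylor polynomial of order $k$ at the origin therefore belongs to $Z$:
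\[
h_k^{\nu_j}+r_jh_{k-1}^{\nu_j}+\dots+r_j^kh_0^{\nu_j}\in Z.
\]
Letting $j\to\infty$, we obtain $h_k^\nu\in Z$.

Now let $v=\lim y_i/\rho_i\in C_0$. Then $|y_i|=O(\rho_i)$, so $h_k^\nu(y_i)=O(\rho_i^{k+1})$, and
\[
h_k^\nu(v)=\lim_{i\to\infty}\rho_i^{-k}h_k^\nu(y_i)=0.
\]
This holds for every $k$, so $G^\nu(tv)=\sum_kt^kh_k^\nu(v)=0$ for every real $t$. As $s$ was arbitrary, Lemma \ref{gauss} gives \eqref{goal}.
\end{proof}

Write $V_x=V(C_x)$. If $\dim V_x\ge n-2$, then Theorems \ref{tangent} and \ref{cone} show that $C_x$ is an $n$-plane and that every blow-up at $x$ equals $\HH^n\res C_x$, so $x$ is flat. Hence
\begin{equation}\label{small}
\dim V_x\le n-3\qquad\text{for every }x\in\mathcal S_\mu.
\end{equation}

We next measure the failure of $\Sigma$ to be symmetric about a point $x\in\Sigma$ at scale $r$. Put
\[
D_{x,r}(w)=\frac{\dist(x+rw,\Sigma)}{r},\qquad
a(x,r)=\sup_{w\in\RR^d}\frac{|D_{x,r}(w)-D_{x,r}(-w)|}{1+|w|^2}.
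\]
The function $D_{x,r}$ is the distance to $\supp\mu_{x,r}$. By Lemma \ref{compact} and Theorem \ref{tangent}, it converges locally uniformly, as $r\to0$, to the even function $D_x=\dist(\cdot,C_x)$. Since $0\le D_{x,r}(w)\le|w|$, it follows that
\begin{equation}\label{sym}
\lim_{r\to0}a(x,r)=0\qquad\text{for every }x\in\Sigma.
\end{equation}

\begin{lemma}\label{reflect}
Let $x\in\Sigma$, and let $\Pi:\RR^d\to\RR^{n-3}$ be a linear map that is injective on $V_x$. Then there is an integer $m\ge1$ such that
\begin{equation}\label{sep}
\frac{|\Pi(y-x)|}{|y-x|}+a(y,|y-x|)\ge\frac2m\qquad\text{for all }y\in\Sigma\text{ with }0<|y-x|<\frac1m.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for each $m$ there is a point $y_m\in\Sigma$ violating \eqref{sep}. Write $y_m=x+r_mv_m$ with $0<r_m<1/m$ and $|v_m|=1$, and pass to a subsequence along which $v_m\to v$. Then $|v|=1$, $\Pi v=0$ and $a(y_m,r_m)\to0$. For every $w$,
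\[
D_{y_m,r_m}(w)=D_{x,r_m}(v_m+w)\longrightarrow D_x(v+w),
\]
so $D_x(v+w)=D_x(v-w)$. Taking $w=v+z$ gives
\[
D_x(2v+z)=D_x(-z)=D_x(z)\qquad\text{for all }z\in\RR^d.
\]
Thus $2v$ is a non-zero element of $V_x\cap\ker\Pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Pi:\RR^d\to\RR^{n-3}$ be a projection onto $n-3$ of the coordinates, and let $l\ge m\ge1$ be integers. Define $E(\Pi,m,l)$ to be the set of $x\in\Sigma$ that satisfy \eqref{sep} and
\[
a(x,r)\le\frac1m\qquad\text{for all }0<r<\frac1l.
\]
These countably many sets cover $\mathcal S_\mu$. Indeed, if $x\in\mathcal S_\mu$, then by \eqref{small} some $n-3$ of the coordinate functions span the dual of $V_x$, and the corresponding $\Pi$ is injective on $V_x$. Lemma \ref{reflect} then provides $m$, and \eqref{sym} provides $l$.

Split each $E(\Pi,m,l)$ into countably many pieces of diameter less than $1/l$. If $x\ne y$ lie in the same piece, then $a(y,|y-x|)\le1/m$, so \eqref{sep} yields
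\[
|y-x|\le m\,|\Pi y-\Pi x|.
\]
Each piece is therefore the image of a subset of $\RR^{n-3}$ under an $m$-Lipschitz map, namely the inverse of the restriction of $\Pi$. (For $n=3$, each piece has at most one point.) Lipschitz maps do not increase Hausdorff dimension, and the dimension of a countable union is the supremum of the dimensions. Hence $\dim_{\HH}(\mathcal S_\mu)\le n-3$.
\end{proof}

\end{document}
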